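\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title[Small signed fundamental domains]{Foams and small signed fundamental domains for all number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be any number field, of degree $n=r_1+2r_2$ and unit rank $r=r_1+r_2-1$, and let $E$ be generated by $r$ independent totally positive units. We construct a signed fundamental domain for $E$ acting on $\R_+^{r_1}\times{\C^*}^{r_2}$ with at most $13^n\sqrt{r!}$ simplicial $k$-rational cones. The construction of Espinoza and Friedman requires $r_1>0$ and uses up to $3^{r_2}(n-1)!$ cones.

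Our cones are attached to the crossings of $r$ periodic foams in $\R^r$. For totally real $k$ we can make every crossing positive. This gives a true fundamental domain made of $n^{n/2+o(n)}$ $k$-rational cones over combinatorial cubes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The totally positive units of a number field $k$ of degree $n=r_1+2r_2$ act on $G:=\R_+^{r_1}\times{\C^*}^{r_2}$. Shintani \cite{Sh1} \cite{Sh2} based his treatment of abelian $L$-functions on a fundamental domain for this action made of finitely many cones with generators in $k$. Each cone contributes its own zeta functions to the resulting formulas, so one wants few cones.

For totally real $k$, Colmez \cite{Co1} found a domain with $(n-1)!$ cones, provided the units satisfy a geometric condition. Diaz y Diaz and Friedman \cite{DF}, and Charollois, Dasgupta and Greenberg \cite{CDG}, removed the condition by attaching signs to the cones (see also \cite{Co2}). A finite list of sets $C_\gamma\subset G$ and signs $\mu_\gamma=\pm1$ is a \emph{signed fundamental domain} for a group $E$ of units if
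\begin{equation}\label{count}
\sum_\gamma\mu_\gamma\sum_{\varepsilon\in E}\chi_{C_\gamma}(\varepsilon z)=1\qquad\qquad(z\in G),
\end{equation}
the number of nonzero terms being bounded independently of $z$. Here $\chi$ denotes a characteristic function.

Espinoza \cite{Es} treated fields with one complex place. Espinoza and Friedman \cite[Theorem 1]{EF} then gave a signed fundamental domain with at most $3^{r_2}(n-1)!$ cones whenever $r_1>0$. For totally complex fields they obtained \eqref{count} only outside a set of measure zero. Capu\~nay \cite{Ca} has since given an algorithm that turns their signed domains into true ones, and totally complex quartic fields are treated in \cite{CEF}.

We shall remove the hypothesis $r_1>0$ and lower the number of cones to
$$
13^n\sqrt{r!}\,,\qquad\qquad r:=r_1+r_2-1 .
$$
Thus the factorial of the degree is replaced by the square root of the factorial of the unit rank. Up to factors exponential in $n$, the bound $n^n$ of \cite{EF} becomes $n^{n/2}$ for totally real fields and $n^{n/4}$ for totally complex ones.

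The method of \cite{DF} \cite{Es} \cite{EF} is to triangulate the $(n-1)$-torus $G/E\R_+$ and to straighten the simplices. Each dimension of the torus then contributes to the factorial, and a real place is needed to distribute the boundary faces. We use no triangulation, and we choose the facets of the cones instead of their generators. Number the places from $0$ to $r$, and let $K_j$ be a polyhedral approximation to $\{|z_j|>|z_0|\}$. For units $\varepsilon,\varepsilon'$, the function $\chi_{\varepsilon K_j}-\chi_{\varepsilon'K_j}$ is supported where $\log|z_j/z_0|$ is bounded. We call a product of such functions over $1\le j\le r$ a box.

The proof has three ingredients. First, take $r$ periodic partitions of $\R^r$, or foams, and attach a box to each point where all $r$ walls cross. A degree computation shows that these boxes satisfy \eqref{count} at every $z$, so boundary faces need no separate discussion. For cubical foams this is the familiar formula for a cup product of $r$ one-cocycles on a torus. Related links between cup products, determinants and tilings appear in \cite{AvK} and \cite{HGJ}.

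Second, the ``spherical cubes'' of Kindler, O'Donnell, Rao and Wigderson \cite{KORW}, in the version of Alon and Klartag \cite{AK}, have walls of area $O(\sqrt r)$. Their random translates cross at most $(2\pi)^r\sqrt{r!}$ times on average.

Third, a box is a signed sum of only exponentially many simplicial cones. This follows the idea of the signed decompositions of Lawrence \cite{La}, Varchenko \cite{Va} and Filliman \cite{Fi}. Our task there is to keep the cones inside $G$ and to make them $k$-rational.

In \S\ref{true} we eliminate the signs for totally real fields by using foams with nearly flat walls. We have not done this in the presence of complex places, nor do we prove that $\sqrt{r!}$ is optimal. In small degree, when $r_1>0$, the count in \cite{EF} is better than ours.

\section{Signed fundamental domain}\label{SFD}

Let $k_0,\dots,k_r$ be the archimedean completions of $k$, with $k_0=\R$ if $r_1>0$. We regard $k$ and $G$ as subsets of $V:=k_0\times\cdots\times k_r$ and write $z=(z_0,\dots,z_r)$. Fix independent totally positive units $\eta_1,\dots,\eta_r$, let $E$ be the group they generate, and put $\eta^p:=\prod_i\eta_i^{p[i]}$ for $p=(p[1],\dots,p[r])\in\Z^r$. We assume $r\ge1$, since for $r=0$ the group $E$ is trivial and three cones suffice. Set
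$$
x_j(z):=\log|z_j/z_0|\quad(1\le j\le r),\qquad G_R:=\{z\in G\,|\ |x_j(z)|\le R\text{ for all }j\}.
$$
Each $G_R$ is compact modulo $\R_+$. By Dirichlet's theorem, the linear forms $\ell_1,\dots,\ell_r$ on $\R^r$ given by $\ell_j(p):=x_j(\eta^p)$ are independent. Let $\sigma$ be the sign of their determinant.

A real linear form on $V$ is \emph{rational} if it maps $k$ to $\Q$. Rational forms are dense, and remain rational when composed with multiplication by a unit. A \emph{condition} on a form $f$ is one of the two statements $f>0$ and $f\le0$. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

A \emph{simplicial cone} is a set defined by one condition on each of $n$ independent forms. If the forms are rational we call the cone \emph{$k$-rational}. It then consists of the sums $\sum t_iw_i$, where $w_1,\dots,w_n$ is a $\Q$-basis of $k$ and each $t_i$ ranges over $[0,\infty)$ or over $(0,\infty)$, as in \cite{EF}. A cone is \emph{inside} a set if its closure, minus the origin, lies in that set.

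\subsection{Foams and their crossings}
Let $\Lambda\subset\R^r$ be a full lattice. A \emph{$\Lambda$-foam} consists of a closed $\Lambda$-invariant set $W\subset\R^r$ (the wall), a finite union $P$ of cosets of $\Lambda$ (the labels), and a locally constant map $q:\R^r-W\to P$, subject to two requirements.

\noindent$(i)$ $q(u+\lambda)=q(u)+\lambda$ for $\lambda\in\Lambda$, and $q(u)-u$ is bounded.

\noindent$(ii)$ $W$ lies in a locally finite union of smooth hypersurfaces. Almost every point of $W$, for $(r-1)$-dimensional measure, is \emph{regular}, meaning that $W$ is a smooth hypersurface near it.

A \emph{crossing} of $r$ foams $(W_j,P_j,q_j)$ is a point $\alpha\in W_1\cap\cdots\cap W_r$. The foams are \emph{transversal} if every crossing is regular on every $W_j$, with independent unit normals $\nu_{\alpha,1},\dots,\nu_{\alpha,r}$. The crossings then form a closed discrete set, and we fix a finite set $\mathfrak I$ of representatives modulo $\Lambda$. Let $a_{\alpha,j}$ and $b_{\alpha,j}$ be the values of $q_j$ on the two sides of $W_j$ near $\alpha$, with $\nu_{\alpha,j}$ pointing to the side labelled $b_{\alpha,j}$. Put
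$$
\mu_\alpha:=\sign\det(\nu_{\alpha,1},\dots,\nu_{\alpha,r}).
$$
Reversing a normal exchanges two labels and changes this sign, which will affect none of our formulas.

For example, take $\Lambda=P_j=\Z^r$ and $0<t_1<\cdots<t_r<1$, and let $q_j(u)$ be the coordinatewise integer part of $u+(t_j,\dots,t_j)$. These \emph{cubical foams} are transversal. They have one class of crossings for each permutation $\pi$, represented by $\alpha[\pi(j)]=1-t_j$. In the standard basis $e_i$,
\begin{equation}\label{cubical}
a_{\alpha,j}=\sum_{i<j}e_{\pi(i)},\qquad b_{\alpha,j}=\sum_{i\le j}e_{\pi(i)},\qquad\mu_\alpha=\sign(\pi).
\end{equation}
For the rest of this section we fix any $r$ transversal $\Z^r$-foams with labels in $\Z^r$.

\subsection{Boxes}
For $1\le j\le r$ we define functions $g_j=\max_m g_{j,m}$ and $h_j=\max_m h_{j,m}$, each a maximum of linear forms on $V$. If $k_j=\R$, then $g_j$ is the single form $z_j$. If $k_0=\R$, then $h_j$ is the single form $z_0$. At complex places we take
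$$
g_{j,m}(z):=\re(\e^{2\pi im/3}z_j),\qquad h_{j,m}(z):=\re(\e^{2\pi im/3}\zeta_jz_0)\qquad(m=0,1,2),
$$
where $\zeta_j$ has modulus $1$ and will be chosen below. On $G$ we always have
\begin{equation}\label{gauge}
\tfrac12|z_j|\le g_j(z)\le|z_j|,\qquad\qquad\tfrac12|z_0|\le h_j(z)\le|z_0|.
\end{equation}
For a function $f$ on $V$ and $p\in\Z^r$, write $f^p(z):=f(\eta^{-p}z)$. The \emph{box} of $\alpha\in\mathfrak I$ is
\begin{equation}\label{box}
\Phi_\alpha:=\prod_{j=1}^r\Big(\big[g_j^{a_{\alpha,j}}>h_j^{a_{\alpha,j}}\big]-\big[g_j^{b_{\alpha,j}}>h_j^{b_{\alpha,j}}\big]\Big)
=\sum_{\mathbf p}(-1)^{\mathbf p}\prod_{j=1}^r\big[g_j^{p_j}>h_j^{p_j}\big].
\end{equation}
Here $\mathbf p$ runs over the $2^r$ ways of choosing $p_j=a_{\alpha,j}$ or $p_j=b_{\alpha,j}$ for each $j$, and $(-1)^{\mathbf p}$ has a factor $-1$ for each choice of the second kind.

\subsection{Sectors and wedges}\label{wedges}
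At a real place the only \emph{sector} is $\R_+$, and we put $\xi_j:=z_j$. At a complex place $j\ge1$ we partition $\C^*$ into three sectors of angle $2\pi/3$. If $k_0=\C$, we partition $k_0^*$ into sixteen sectors of angle $\pi/8$. We fix a form vanishing on each boundary line, and define each sector by conditions on two of these forms.

\smallskip
\noindent\emph{The places $j\ge1$.} Suppose $k_j=\C$. For each label $p$ occurring in \eqref{box}, the set $Q:=\{z_j\,|\,g_j^p\le1\}$ is an equilateral triangle centered at $0$. Rotate the sectors so that their boundary lines miss the vertices of these finitely many triangles. For each sector $S_j$ choose a linear form $\xi_j$ on $k_j$ which is positive on $\overline S_j-\{0\}$ and is not constant on any side of any $Q$.

The region $S_j-Q$ has three corners. One is a vertex of $Q$, and the other two are the points where the boundary rays of $S_j$ leave $Q$. The two lines through a corner $v$ form four angles. Exactly one of them has closure $v+A_v$ with $\xi_j>0$ on $A_v-\{0\}$. We call this angle the \emph{wedge} at $v$. It is defined by two conditions, on the sector forms or on the functions $g^p_{j,m}-1$. Let $s_v=\pm1$ be the alternating sum of the values of $\chi_{S_j-Q}$ near $v$ in the four angles, taken in cyclic order with the plus sign on the wedge. We show in Lemma \ref{planar} that
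\begin{equation}\label{wedgeid}
\chi_{S_j-Q}=\sum_v s_v\,\chi_{\text{wedge at }v}.
\end{equation}
If $k_j=\R$, there is one wedge, namely the half-line $g_j^p>1$. Its corner $v$ is its endpoint, $A_v:=[0,\infty)$ and $s_v:=1$. In both cases $\xi_j(v)>0$.

\smallskip
\noindent\emph{The place $0$.} If $k_0=\R$, put $S_0^+:=\R_+$ and $X_j:=h_j^{p_j}$.

Suppose now that $k_0=\C$. If $S_0$ is the sector with arguments between $\vartheta$ and $\vartheta+\pi/8$, put
$$
\xi_0(z_0):=|z_0|\sin\big(\vartheta+\tfrac\pi7-\arg z_0\big),\qquad
S_0^+:=\big\{\vartheta-\tfrac{\pi}{100}<\arg z_0<\vartheta+\tfrac\pi7+\tfrac\pi{100}\big\}.
$$
Thus $\xi_0$ is a linear form, positive on $\overline S_0-\{0\}$, and $S_0^+$ has angle less than $\pi/6$. Choose the $\zeta_j$ so that, for every $\alpha\in\mathfrak I$ and every $\mathbf p$, the $3r$ forms
\begin{equation}\label{diffs}
h^{p_j}_{j,m}-h^{p_j}_{j,m'}\qquad\qquad(1\le j\le r,\ m>m')
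\end{equation}
and the eight sector forms vanish on distinct lines of $k_0$. Almost any choice will do.

For $\mathbf m\in\{0,1,2\}^r$, let $I_{\mathbf m}$ be the set of $z_0\in S_0$ at which, for each $j$, the least index maximizing $h^{p_j}_{j,m}$ is $m_j$. As $S_0$ and $\mathbf m$ vary, the nonempty $I_{\mathbf m}$ partition $\C^*$ into $3r+16$ angular regions. For a nonempty $I_{\mathbf m}$ put $X_j:=h^{p_j}_{j,m_j}$. The points of $I_{\mathbf m}$ make an angle of at most $\pi/3$ with the gradient of $X_j$, so
\begin{equation}\label{Xpos}
X_j>0\quad\text{on }S_0^+ .
\end{equation}
Moreover,
\begin{equation}\label{sectorid}
\chi_{I_{\mathbf m}}=[J_{+1}]-[J_{-1}]\quad\text{on }S_0^+,
\end{equation}
where $J_{+1}$ and $J_{-1}$ are the conditions selecting the counterclockwise side of the initial and of the final ray of $I_{\mathbf m}$, respectively. They are conditions on sector forms or on forms \eqref{diffs}.

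\subsection{Cones and signs}\label{cones}
Fix a large real number $T$. For each list of sectors $\mathbf S=(S_0,\dots,S_r)$ let
$$
H_{\mathbf S}(z):=T\xi_0(z_0)-\sum_{j=1}^r\xi_j(z_j).
$$
An index $\gamma$ consists of $\alpha\in\mathfrak I$, of $\mathbf p$ and $\mathbf S$, and of one corner $v_j$ for each pair $(S_j,p_j)$ with $j\ge1$. If $k_0=\C$, it also includes a nonempty $I_{\mathbf m}\subset S_0$ and a sign $\iota=\pm1$. If $k_0=\R$, we put $\iota:=1$ and omit $J_\iota$ below. Define
\begin{align}
C_\gamma&:=\big\{z\,\big|\ H_{\mathbf S}(z)>0,\ \ J_\iota,\ \ z_j/X_j(z)\in\text{wedge at }v_j\ \ (1\le j\le r)\big\},\label{cone}\\
\mu_\gamma&:=\sigma\,\mu_\alpha\,(-1)^{\mathbf p}\,\iota\prod_{j=1}^rs_{v_j}.\label{sign}
\end{align}
The wedge conditions in \eqref{cone} are to be read homogeneously, as conditions on sector forms or on the forms $g_{j,m}^{p_j}-X_j$. Thus $C_\gamma\subset V$ is defined by $n$ conditions. The number of indices is $\kappa\,|\mathfrak I|$, where
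$$
\kappa:=2^r9^{r_2}\quad\text{if }r_1>0,\qquad\qquad\kappa:=(6r+32)18^r\quad\text{if }r_1=0.
$$

Finally, replace the $g_{j,m}$, the $h_{j,m}$, the sector forms and the $H_{\mathbf S}$ by nearby rational forms on $V$. Every other form above comes from these by composing with units and taking differences, and is changed accordingly. A tilde will mark the result of this replacement.

\begin{theo}\label{main}
Let $k$ be any number field of degree $n$ and unit rank $r\ge1$, and let $E$ be generated by $r$ independent totally positive units. If $T$ is large enough, and the rational forms are then taken close enough to the original ones, the $\widetilde C_\gamma$ are $k$-rational simplicial cones inside $G$. With the signs \eqref{sign} they form a signed fundamental domain for $E$ acting on $G$.

The foams can be chosen so that the number of cones is at most
$$
\kappa\cdot\min\!\big(r!,\ (2\pi)^r\sqrt{r!}\,\big)\ \le\ 13^n\sqrt{r!}\,.
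$$
\end{theo}

For totally real fields the signs can be dispensed with.

\begin{theo}\label{second}
There is an absolute constant $c$ with the following property. If $k$ is totally real of degree $n\ge2$, then $E$ has a fundamental domain on $\R_+^n$ which is a disjoint union of at most
$$
(c\log n)^{3n/2}\sqrt{(n-1)!}
$$
cones. Each is defined by conditions on $2(n-1)$ rational forms, and its closure is a cone over a combinatorial cube. Each is in turn a disjoint union of $(n-1)!$ simplicial $k$-rational cones.
\end{theo}

In \S\ref{few} we find foams with few crossings. In \S\ref{degree} we prove the counting formula for boxes and deduce Theorem \ref{main}. Theorem \ref{second} is proved in \S\ref{true}.

\section{Foams with few crossings}\label{few}

\subsection{Random translates}
We begin with Poincar\'e's formula from integral geometry, in the form we need. Let $d\omega$ denote $(r-1)$-dimensional measure.

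\begin{lemm}\label{poincare}
Translate $r$ given $\Lambda$-foams by independent uniform elements of $\mathbb T:=\R^r/\Lambda$. Almost surely the translates are transversal. For any measurable function $\psi\ge0$ of the normals, the expectation of $\sum_{\alpha\in\mathfrak I}\psi$ is
$$
(\det\Lambda)^{1-r}\int_{W_1/\Lambda}\!\!\cdots\int_{W_r/\Lambda}\psi\,|\det(\nu_1,\dots,\nu_r)|\;d\omega\cdots d\omega .
$$
\end{lemm}
\begin{proof}
Consider the map $\mathbb T\times\prod_j(W_j/\Lambda)\to\mathbb T^r$ given by $(u,w_1,\dots,w_r)\mapsto(u-w_j)_j$. Its fiber over $(t_j)_j$ is the set of crossings of the $W_j+t_j$, modulo $\Lambda$. Its differential maps the tangent space of $W_j$ isometrically onto $\nu_j^\perp$ in the $j$-th factor. Modulo these subspaces it is $u\mapsto(\langle\nu_j,u\rangle)_j$. Hence the Jacobian is $|\det(\nu_1,\dots,\nu_r)|$, and the area formula gives the expectation. The same formula shows that the image of the set where the Jacobian vanishes, or where some $w_j$ is not regular, has measure zero.
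\end{proof}

\subsection{Walls of small area}
The next lemma is the construction of \cite{AK}, which followed \cite{KORW}. We recall the proof in order to check that it gives a foam in our sense.

\begin{lemm}\label{small}
There is a $\Z^r$-foam with labels in $\Z^r$ and $\omega(W/\Z^r)\le2\pi\sqrt r$.
\end{lemm}
\begin{proof}
Let $f(u):=\prod_i\sin(\pi u[i])$ on the unit cube. By Cauchy--Schwarz,
$$
\int|\nabla(f^2)|\le2\|f\|_2\|\nabla f\|_2=2\pi\sqrt r\int f^2 .
$$
By the coarea formula, some $D:=\{f^2\ge s\}$ with $0<s<1$ satisfies $\omega(\partial D)\le2\pi\sqrt r\,\vol(D)$. This is a compact subset of the open cube, with smooth boundary.

Let $t_1,t_2,\dots$ be independent and uniform in the cube, and let $D_i:=D+t_i+\Z^r$. Almost surely the interiors of finitely many $D_i$ cover $\R^r$. By Fubini's theorem, almost surely $\omega(\partial D_i\cap\partial D_{i'})=0$ for $i\ne i'$. Let $W$ be the union over $i$ of the part of $\partial D_i$ lying outside the interiors of $D_1,\dots,D_{i-1}$. For $u\notin W$ take the least $i$ with $u\in D_i$, and define $q(u)\in\Z^r$ by $u\in D+t_i+q(u)$. Points of $W$ lying on only one $\partial D_i$ are regular, so this is a foam. The expectation of $\omega(W/\Z^r)$ is
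$$
\omega(\partial D)\sum_{i\ge1}(1-\vol D)^{i-1}=\omega(\partial D)/\vol(D)\le2\pi\sqrt r.\qedhere
$$
\end{proof}

\begin{prop}\label{fewprop}
There are $r$ transversal $\Z^r$-foams with labels in $\Z^r$ and $|\mathfrak I|\le(2\pi)^r\sqrt{r!}$.
\end{prop}
\begin{proof}
Apply Lemma \ref{poincare} to $r$ copies of the foam of Lemma \ref{small}, labelling the translate by $t_j$ with $q(u-t_j)$. The expected value of $|\mathfrak I|$ is at most $(2\pi\sqrt r)^r\,\mathbb E|\det(\nu_1,\dots,\nu_r)|$, where the $\nu_j$ are the normals at independent uniform points of $W/\Z^r$. The matrix $M:=\mathbb E(\nu_1\nu_1^{\mathsf T})$ is positive semidefinite of trace $1$. Expanding the determinant and using the inequality of the means, we get
$$
\mathbb E\det(\nu_1,\dots,\nu_r)^2=r!\det M\le r!/r^r .
$$
The proposition now follows from Cauchy--Schwarz.
\end{proof}

\section{Degree theory and the counting formula}\label{degree}

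\subsection{A degree computation}
\begin{prop}\label{deg}
Take $r$ transversal $\Lambda$-foams and any independent linear forms $\ell_1,\dots,\ell_r$ on $\R^r$. Let $\theta_j:P_j\to\{0,1\}$ be functions such that, for some $B$, we have $\theta_j(p)=1$ when $\ell_j(p)\le-B$ and $\theta_j(p)=0$ when $\ell_j(p)\ge B$. Then
$$
\sum_{\alpha}\mu_\alpha\prod_{j=1}^r\big(\theta_j(a_{\alpha,j})-\theta_j(b_{\alpha,j})\big)=\sign\det(\ell_1,\dots,\ell_r).
$$
The sum runs over all crossings in $\R^r$ and has finitely many nonzero terms.
\end{prop}
\begin{proof}
For $i=0,1$ let $F_j^i$ be the closure of $\{u\notin W_j\,|\,\theta_j(q_j(u))=i\}$. These two sets cover $\R^r$, and their intersection lies in $W_j$. Define a continuous map $d:\R^r\to\R^r$ by
$$
d_j(u):=\dist(u,F_j^1)-\dist(u,F_j^0).
$$
Since $q_j(u)-u$ is bounded, $F_j^1$ lies between two translates of $\{\ell_j\le0\}$, and $F_j^0$ lies between two translates of $\{\ell_j\ge0\}$. Hence $d_j-\ell_j/\|\ell_j\|$ is bounded. The straight homotopy from $d$ to the linear map $(\ell_j/\|\ell_j\|)_j$ is therefore proper, and $\deg(d)=\sign\det(\ell_1,\dots,\ell_r)$.

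The zero set of $d_j$ is $F_j^0\cap F_j^1$. So the zeros of $d$ are exactly the crossings which contribute a nonzero term. They form a compact discrete set. Near such a crossing $\alpha$, the function $d_j$ is a signed distance to the smooth hypersurface $W_j$. Its gradient at $\alpha$ is $\big(\theta_j(a_{\alpha,j})-\theta_j(b_{\alpha,j})\big)\nu_{\alpha,j}$. Thus the term of $\alpha$ is the local degree of $d$ at $\alpha$, and these local degrees add up to $\deg(d)$.
\end{proof}

\subsection{From boxes to cones}
We return to the notation of \S\ref{SFD}.

\begin{lemm}\label{planar}
Identity \eqref{wedgeid} holds at every point of $\C$.
\end{lemm}
\begin{proof}
Consider the three side lines of $Q$ and the two boundary lines of $S_j$. They are distinct, and no three are concurrent. The difference $\Delta$ of the two sides of \eqref{wedgeid} depends only on which conditions hold for the five corresponding functions. Every point satisfies the same conditions as some adjacent open region of the arrangement. So it suffices to prove $\Delta=0$ on the open regions.

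At each intersection point $w$ of two lines, form the alternating sum of a function over the four adjacent regions. It vanishes if near $w$ the function depends on at most one of the two conditions. This is so for $\chi_{S_j-Q}$ unless $w$ is a corner, and for the wedge at $v$ unless $w=v$. By the definition of $s_v$, all alternating sums of $\Delta$ therefore vanish.

Both sides of \eqref{wedgeid} vanish where $\xi_j<0$. If $\Delta\neq0$, choose a region on which $\Delta\ne0$ and the infimum of $\xi_j$ is least. This infimum is finite. It is attained at a vertex $w$, since $\xi_j$ is not constant on any of the lines. The other three regions at $w$ have smaller infimum, so $\Delta$ vanishes on them. The alternating sum at $w$ is then nonzero, a contradiction.
\end{proof}

For a sector $S_0$ let $\mathcal O:=\{z\in G\,|\,z_0\in S_0^+\}$.

\begin{lemm}\label{inside}
If $T$ is large, each $C_\gamma$ is a simplicial cone inside the corresponding $\mathcal O$.
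\end{lemm}
\begin{proof}
Use the linear coordinates $z_0$ and $y_j:=z_j-X_j(z_0)v_j$ $(1\le j\le r)$. After making all inequalities weak, the wedge conditions and the condition on $H_{\mathbf S}$ read
$$
y_j\in A_{v_j},\qquad\sum_{j=1}^r\xi_j(y_j)\le H_0(z_0),\qquad\text{where }H_0:=T\xi_0-\sum_{j=1}^r\xi_j(v_j)X_j .
$$
They imply $H_0(z_0)\ge0$. They also imply $z=0$ if $z_0=0$, since $\xi_j>0$ on $A_{v_j}-\{0\}$.

Now $H_0/T\to\xi_0$ as $T\to\infty$. If $k_0=\R$, then $H_0$ is a positive multiple of $z_0$ for large $T$. If $k_0=\C$, the weak form of $J_\iota$ and $\xi_0\ge0$ define the closed angle running from a ray of $\overline S_0$ to the ray of argument $\vartheta+\pi/7$. For large $T$, it follows that $H_0$ is independent of the form in $J_\iota$, and that together they confine $z_0$ to $S_0^+\cup\{0\}$.

In both cases the $n$ forms are independent, and each nonzero $z\in\overline C_\gamma$ has $z_0\in S_0^+$. By \eqref{Xpos}, $\xi_j(z_j)\ge X_j(z_0)\xi_j(v_j)>0$ for $j\ge1$. Hence $z\in\mathcal O$.
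\end{proof}

The passage to rational forms rests on the following observation.

\begin{lemm}\label{stable}
Let $f_1,\dots,f_m$ be linear forms and let $\mathcal U\subset V-\{0\}$ be open. Assume that at each point of $\mathcal U$ the $f_i$ which vanish are independent. Let $\Omega\subset\mathcal U$ be $\R_+$-invariant and compact modulo $\R_+$. Then any polynomial identity among the $[f_i>0]$ valid on $\mathcal U$ holds on $\Omega$ for all forms $\tilde f_i$ close enough to the $f_i$.
\end{lemm}
\begin{proof}
Let $w\in\Omega$. The forms not vanishing at $w$, and all forms close enough to them, keep their signs on a neighborhood of $w$ in $\mathcal U$. The remaining $f_i$ are independent, so they take every combination of signs on that neighborhood. Hence every value of $([\tilde f_i>0])_i$ there is a value of $([f_i>0])_i$ on $\mathcal U$. Compactness finishes the proof.
\end{proof}

\subsection{End of proof of Theorem \ref{main}}
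Choose $R_0$ so that $|\ell_i(p)|\le R_0-1$ for all $i$ and all labels $p=a_{\alpha,j},\,b_{\alpha,j}$ with $\alpha\in\mathfrak I$. Choose $T$ so large that Lemma \ref{inside} applies and that, for each $\mathbf S$,
\begin{equation}\label{cutoff}
H_{\mathbf S}>0\quad\text{on}\quad\{z\in G_{R_0}\,|\,z_0\in\overline S_0\}.
\end{equation}
Next choose $R\ge R_0$ so that all the $C_\gamma$ are inside the interior of $G_R$. For each $S_0$, choose an $\R_+$-invariant set $\Omega\subset\mathcal O$, compact modulo $\R_+$, whose interior contains $\{z\in G_R\,|\,z_0\in\overline S_0\}$ and has the cones attached to $S_0$ inside it.

From here on we make finitely many demands on the closeness of the rational forms. The generators of a simplicial cone depend continuously on its defining forms. So the $\widetilde C_\gamma$ are $k$-rational simplicial cones, inside both $G_R$ and the corresponding $\Omega$. As $(x_1,\dots,x_r)$ maps $E$ isomorphically onto a lattice, the number of $\varepsilon\in E$ with $\varepsilon z\in G_R$ is bounded independently of $z$. It remains to prove \eqref{count} and to count the cones.

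Define $K_j\subset G$ by $\tilde g_j>\tilde h_j$ on $G_{2R}$, and by $g_j>h_j$ elsewhere. By \eqref{gauge} and $\log2<1$, for close approximations we have
\begin{equation}\label{sandwich}
\{x_j\ge1\}\subset K_j\subset\{x_j>-1\}.
\end{equation}
Let $\Psi_\alpha:=\prod_j\big(\chi_{K_j}^{a_{\alpha,j}}-\chi_{K_j}^{b_{\alpha,j}}\big)$, the superscripts denoting translation by units as before. Given $z\in G$, apply Proposition \ref{deg} with $\theta_j(p):=\chi_{K_j}(\eta^{-p}z)$, as \eqref{sandwich} permits. The crossing $\alpha+p$ contributes $\mu_\alpha\Psi_\alpha(\eta^{-p}z)$. Therefore
\begin{equation}\label{boxcount}
\sum_{\alpha\in\mathfrak I}\sigma\mu_\alpha\sum_{\varepsilon\in E}\Psi_\alpha(\varepsilon z)=1\qquad\qquad(z\in G).
\end{equation}
By \eqref{sandwich}, $\Psi_\alpha$ vanishes outside $G_{R_0}$. On $G_R$ it equals $\widetilde\Phi_\alpha$. We shall show that
\begin{equation}\label{goal}
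\sigma\mu_\alpha\Psi_\alpha=\sum_{\gamma\text{ attached to }\alpha}\mu_\gamma\chi_{\widetilde C_\gamma}.
\end{equation}
Both sides vanish outside $G_R$, so we work on $G_R$.

At a point of $G$, at most one sector form vanishes at each place. By Lemma \ref{stable}, the functions $\tilde\chi_{\mathbf S}:=\prod_j\tilde\chi_{S_j}$ therefore still add up to $1$ on $G_R$. Fix $\mathbf S$. The support of $\tilde\chi_{\mathbf S}\Psi_\alpha$ lies in an arbitrarily small conical neighborhood of the set in \eqref{cutoff}. Hence it lies in $\Omega$, and $\widetilde H_{\mathbf S}>0$ on it. By \eqref{box},
\begin{equation}\label{expand}
\tilde\chi_{\mathbf S}\Psi_\alpha=[\widetilde H_{\mathbf S}>0]\sum_{\mathbf p}(-1)^{\mathbf p}\,\tilde\chi_{S_0}\prod_{j=1}^r\tilde\chi_{S_j}\big[\tilde g_j^{p_j}>\tilde h_j^{p_j}\big].
\end{equation}
The cones attached to $\mathbf S$ also lie in $\Omega$, so we need only compare them with \eqref{expand} on $\Omega\cap G_R$.

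If $k_0=\C$, split $\tilde\chi_{S_0}$ into the $3^r$ functions $\tilde\chi_{I_{\mathbf m}}$, according to the least indices at which the maxima $\tilde h_j^{p_j}$ are attained. In the term belonging to $\mathbf m$ we may replace $\tilde h_j^{p_j}$ by the linear form $\widetilde X_j$. Each $\chi_{I_{\mathbf m}}$ is a polynomial in the conditions on the sector forms and on the forms \eqref{diffs}. At most one of these forms vanishes at any point of $\mathcal O$. By Lemma \ref{stable}, on $\Omega$ we have $\tilde\chi_{I_{\mathbf m}}=0$ if $I_{\mathbf m}$ is empty, and otherwise \eqref{sectorid} persists. If $k_0=\R$ this step is unnecessary.

Next, let $j\ge1$ be a complex place. Evaluating \eqref{wedgeid} at $z_j/X_j$ gives an identity on $\mathcal O$ for $\chi_{S_j}[g_j^{p_j}>X_j]$. It is a polynomial identity in the conditions on two sector forms and on the three forms $g_{j,m}^{p_j}-X_j$. The corresponding five lines are distinct and no three are concurrent, so Lemma \ref{stable} applies again. At a real place $[\tilde g_j^{p_j}>\widetilde X_j]$ is already the wedge condition.

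Substituting these identities in \eqref{expand} and multiplying out, we obtain the sum of $(-1)^{\mathbf p}\,\iota\prod_js_{v_j}\cdot\chi_{\widetilde C_\gamma}$ over all $\gamma$ attached to $\alpha$ and $\mathbf S$. Summing over $\mathbf S$ proves \eqref{goal}. Together with \eqref{boxcount}, this gives \eqref{count}.

By \eqref{cubical} and Proposition \ref{fewprop} we can take $|\mathfrak I|\le\min(r!,(2\pi)^r\sqrt{r!})$. If $r_1>0$, then $\kappa(2\pi)^r=(4\pi)^{r_1-1}(36\pi)^{r_2}\le13^n$. If $r_1=0$, then $\kappa(2\pi)^r=(6r+32)(36\pi)^r\le169^{r+1}=13^n$. \qed

\section{Removing the signs for totally real fields}\label{true}

Assume now that $k$ is totally real, so $r=n-1$. If $r=1$, the half-open cone on $1$ and $\eta_1$ proves Theorem \ref{second}. We therefore suppose $r\ge2$.

\subsection{Normalizing the unit lattice}
A lattice is \emph{stable} if its covolume is $1$ and each nonzero sublattice has covolume at least $1$ in its own span. Put $t:=10(\log r+2)$. We use two known results.

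\noindent$\bullet$ (Solan \cite{So}, sharpening Shapira and Weiss \cite{SW}.) Every full lattice in $\R^r$ is carried to a stable one by some positive diagonal matrix.

\noindent$\bullet$ (Regev and Stephens-Davidowitz \cite{RS}.) Every stable lattice $L\subset\R^r$ satisfies $\sum_{\lambda\in L}\e^{-\pi t^2|\lambda|^2}\le3/2$.

Thus there are numbers $d_j>0$ such that, on setting $y(z):=(d_jx_j(z))_j\in\R^r$, the lattice $\Lambda:=y(E)$ satisfies
\begin{equation}\label{theta}
\det\Lambda=t^r,\qquad\qquad\sum_{\lambda\in\Lambda}\e^{-\pi|\lambda|^2}\le\tfrac32 .
\end{equation}
Let $\prec_j$ be the lexicographic order on $\R^r$ given by the coordinates $p[j],p[j+1],\dots,p[j+r-1]$, with indices in $\{1,\dots,r\}$ read modulo $r$.

\subsection{Foams with positive crossings}
\begin{prop}\label{positive}
There are $r$ transversal $\Lambda$-foams whose normals can be oriented so that $\mu_\alpha=1$ and $a_{\alpha,j}\prec_jb_{\alpha,j}$ for all $\alpha$ and $j$, and for which $|\mathfrak I|\le(c_1t^{3/2}\sqrt r)^r$ with $c_1$ absolute.
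\end{prop}
\begin{proof}
Let $K\ge2$ be a large absolute constant, and put
$$
\delta:=\frac1{K\sqrt t},\qquad\rho:=\sqrt{\frac r{8\pi}},\qquad\varkappa:=\frac\delta{2\rho},\qquad s_0:=\varkappa\rho^2=\frac{\delta\rho}2 .
$$
Fix $j$ and let $w'$ denote the projection of $w\in\R^r$ to $e_j^\perp$. Consider the solid paraboloid and its truncations
$$
U:=\{w\,|\,w[j]\ge\varkappa|w'|^2\},\qquad\qquad U(s):=\{w\in U\,|\,w[j]<s\}.
$$
The volume $v(s)$ of $U(s)$ is proportional to $s^{(r+1)/2}$. Moreover, $v(s_0)$ is $2s_0/(r+1)$ times the volume of an $(r-1)$-ball of radius $\rho$. Hence $v(s_0)\ge\delta c_2^{-r}$, with $c_2$ absolute and independent of $K$.

\smallskip
\noindent\emph{Step 1: for $s\le s_0$, the image of $U(s)$ in $\R^r/\Lambda$ has volume at least $\frac23v(s)$.}

If $w$ and $w-\lambda$ lie in $U(s)$, then $|\lambda[j]|<s$, and their midpoint $m$ satisfies
$$
\varkappa|m'|^2+\varkappa|\lambda'|^2/4\le m[j]<s-|\lambda[j]|/2 .
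$$
Using $\varkappa/s\ge\rho^{-2}$ and $|\lambda[j]|/s\ge\lambda[j]^2/\rho^2$, we obtain
$$
\vol\big(U(s)\cap(U(s)+\lambda)\big)\le v(s)\exp\Big(-\frac r2\Big(\frac{\varkappa|\lambda'|^2}{4s}+\frac{|\lambda[j]|}{2s}\Big)\Big)\le v(s)\e^{-\pi|\lambda|^2}.
$$
The multiplicity with which $U(s)$ covers the torus has integral $v(s)$. By \eqref{theta}, its square has integral at most $\frac32v(s)$. The claim follows from Cauchy--Schwarz.

\smallskip
\noindent\emph{Step 2: the foams.}

Let $P_j\subset\R^r$ be the preimage of a Poisson process on $\R^r/\Lambda$ of intensity $\beta:=K^r/v(s_0)$. We take these processes independent for different $j$. Call $P_j$ \emph{good} if $P_j+U(s_0)=\R^r$.

Let $v_1$ be the volume of the image of $\frac12U(s_0)$ in the torus. Doubling multiplies volumes in the torus by at most $2^r$, so $v_1\ge\frac232^{-r}v(s_0)$. If $u-U(s_0)$ misses $P_j$, then by convexity so does $\tilde u-\frac12U(s_0)$ for every $\tilde u\in u-\frac12U(s_0)$. The set of $\tilde u$ in the torus with the latter property has expected volume $t^r\e^{-\beta v_1}$. By Markov's inequality, $P_j$ fails to be good with probability at most
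$$
t^rv_1^{-1}\e^{-\beta v_1}\le\tfrac32K\sqrt t\,(2c_2t)^r\exp\big(-\tfrac23(K/2)^r\big).
$$
For large $K$ this is at most $1/(4r)$, for all $r\ge2$.

Suppose $P_j$ is good. Let $q_j(u)$ be the $\prec_j$-largest $p\in P_j$ with $u\in p+U$. It exists and satisfies $u-q_j(u)\in U(s_0)$, so locally only finitely many $p$ compete. Put $W_j:=\{u\,|\,u-q_j(u)\in\partial U\}$. If $u\notin W_j$, a neighborhood of $u$ lies in the interior of $q_j(u)+U$ and misses the paraboloids with larger labels. Hence $W_j$ is closed and $q_j$ is locally constant off it.

Points of $W_j$ on only one of the hypersurfaces $p+\partial U$ are regular, and two such hypersurfaces meet in an $\omega$-null set. So we have a $\Lambda$-foam. At $u=p+w$, with $p=q_j(u)$, orient the normal into $p+U$. Then the label on the inner side is the larger one, and
\begin{equation}\label{normal}
\nu_j\,d\omega=(e_j-2\varkappa w')\,dw',\qquad\qquad|w'|<\rho .
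\end{equation}

\smallskip
\noindent\emph{Step 3: the size of the walls.}

Let $w\in\partial U$. If $q_j(p+w)=p$, then $p+w-U(w[j])$ misses $P_j$. Parametrize $W_j/\Lambda$ by $w'$ and the class of $p$, counting nothing when $P_j$ is not good. By Mecke's formula for Poisson processes and Step 1, the expected image of the measure $dw'$ under the map to $w'$ is at most $t^r\mathfrak m_j$, where
$$
\mathfrak m_j:=\beta\exp\big(-\tfrac23\beta v(\varkappa|w'|^2)\big)\,dw'\qquad\text{on }\{|w'|<\rho\}.
$$
This measure is invariant under the orthogonal group of $e_j^\perp$.

Define $s_1$ by $\beta v(s_1)=1$, so that $s_1\ge s_0/K^2$. The ball $\varkappa|w'|^2\le s$ has volume $v'(s)$, and $v''(s)=\frac{r-1}{2s}v'(s)$. Hence the mass of $\mathfrak m_j$ is at most
$$
\int_0^\infty\!\beta v''(s)\,\e^{-\frac23\beta v(s)}ds=\frac{r-1}{2s_1}\int_0^\infty\!\varsigma^{-2/(r+1)}\e^{-2\varsigma/3}\,d\varsigma\le\frac{3r}{s_1}\le31K^3\sqrt{rt}.
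$$

\smallskip
\noindent\emph{Step 4: the crossings.}

The law of $P_j$ and the property of being good are translation invariant. We may therefore add independent uniform translations and apply Lemma \ref{poincare}. Let $Y$ be the matrix whose $j$-th row is the vector $2\varkappa w'$ in \eqref{normal}. Its rows have length at most $\delta<1$, so $|\det(1-Y)|\le2^r$. Count crossings only when all the $P_j$ are good. Their expected number modulo $\Lambda$ is then at most
$$
t^r\int|\det(1-Y)|\,d\mathfrak m_1\cdots d\mathfrak m_r\le N:=\big(62K^3t^{3/2}\sqrt r\big)^r .
$$

A negative crossing has $\det(1-Y)<0$, which forces $\|Y\|\ge1$ in operator norm. Normalize the $\mathfrak m_j$ to probability measures. A uniform unit vector $Z$ in $\R^{r-1}$ satisfies $\mathbb E\,\e^{\langle w,Z\rangle}\le\e^{|w|^2/(2(r-1))}$. As the rows of $Y$ are independent, for unit vectors $u,\tilde u$ and real $\varsigma$ we get
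$$
\mathbb E\,\e^{\varsigma\langle u,Y\tilde u\rangle}\le\e^{\varsigma^2\delta^2/(2(r-1))},\qquad\text{whence}\qquad
\mathbb P\big(\langle u,Y\tilde u\rangle\ge\tfrac12\big)\le\e^{-(r-1)/(8\delta^2)}.
$$
The unit sphere has a $\frac14$-net with at most $9^r$ points. If $\|Y\|\ge1$, then $\langle u,Y\tilde u\rangle\ge\frac12$ for some $u,\tilde u$ in the net. So the expected number of negative crossings modulo $\Lambda$ is at most
$$
N\cdot81^r\exp\big(-(r-1)K^2t/8\big).
$$
Since $t\ge\log r$ and $r-1\ge r/2$, for large $K$ this is at most $1/4$, for all $r\ge2$.

Consequently, with probability at least $1/4$, all the $P_j$ are good, the foams are transversal, no crossing is negative, and $|\mathfrak I|\le4N$.
\end{proof}

\subsection{End of proof of Theorem \ref{second}}
Take the foams of Proposition \ref{positive}. Choose $R$ so that all labels at crossings in $\mathfrak I$ have sup-norm at most $R-1$, and let $\Omega:=\{z\in G\,|\ |y(z)|_\infty\le R\}$. For $p\in P_j$ and $\tau\ge0$ define
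$$
f_{j,p}(z):=-z_0+\sum_{m=0}^{r-1}\tau^m\,\e^{-p[j+m]/d_{j+m}}\,z_{j+m},
$$
with $j+m$ again read in $\{1,\dots,r\}$ modulo $r$. Then
\begin{equation}\label{equiv}
f_{j,p+y(\varepsilon)}(z)=\varepsilon_0\,f_{j,p}(\varepsilon^{-1}z)\qquad\qquad(\varepsilon\in E).
\end{equation}
For $\tau=0$, the sign of $f_{j,p}(z)$ on $G$ is that of $y(z)[j]-p[j]$. For small $\tau>0$ we have the following properties.

\noindent$(a)$ If $|y(z)-p|_\infty\le2R$ and $|y(z)[j]-p[j]|\ge\frac12$, then $f_{j,p}(z)$ is nonzero and has the sign of $y(z)[j]-p[j]$.

\noindent$(b)$ If $\alpha\in\mathfrak I$ and $p_j\in\{a_{\alpha,j},b_{\alpha,j}\}$ for each $j$, then the $r$ forms $f_{j,p_j}$ are independent and vanish on a ray in the interior of $\Omega$.

\noindent$(c)$ If $\alpha\in\mathfrak I$, then $f_{j,a_{\alpha,j}}>f_{j,b_{\alpha,j}}$ on $\Omega$.

\noindent Indeed, $(a)$ and $(b)$ are open conditions which hold at $\tau=0$. In $(c)$, the first nonzero coefficient of the difference, as a polynomial in $\tau$, is positive on $\Omega$ because $a_{\alpha,j}\prec_jb_{\alpha,j}$.

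Fix such a $\tau$. For one $p$ in each coset of $\Lambda$ in $P_j$, replace $f_{j,p}$ by a nearby rational form, and extend by \eqref{equiv}. All the $f_{j,p}$ are now positive multiples of rational forms. For close enough approximations $(a)$, $(b)$ and $(c)$ still hold, and the coefficients of $z_0$ are still negative. Put
$$
C_\alpha:=\{z\in V\,|\ f_{j,a_{\alpha,j}}(z)>0\ge f_{j,b_{\alpha,j}}(z)\ \ (1\le j\le r)\}\qquad\qquad(\alpha\in\mathfrak I),
$$
and let $\overline C_\alpha$ be given by the corresponding weak inequalities.

By $(c)$, each of the $2^r$ rays in $(b)$ satisfies the remaining $r$ inequalities strictly. It follows that the $2r$ forms span the dual of $V$, so that $\overline C_\alpha$ is pointed, and that it has nonempty interior. By $(a)$, the connected set $\overline C_\alpha-\{0\}$ misses the boundary of $\Omega$. It therefore lies in $\Omega$. By $(c)$ again, the two forms with the same $j$ never vanish together on it. So the rays in $(b)$ are all the extreme rays, and $\overline C_\alpha$ is a cone over a combinatorial cube, with generators in $k$.

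Given $z\in G$, put $\theta_j(p):=[f_{j,p}(z)>0]$ if $|y(z)-p|_\infty\le2R$, and $\theta_j(p):=[y(z)[j]>p[j]]$ otherwise. By $(a)$, Proposition \ref{deg} applies with $\ell_j(u)=u[j]$. The term of $\alpha\in\mathfrak I$ vanishes for $z\notin\Omega$ by $(a)$, and equals $\chi_{C_\alpha}(z)$ for $z\in\Omega$ by $(c)$. By \eqref{equiv}, the term of $\alpha+y(\varepsilon)$ is $\chi_{C_\alpha}(\varepsilon^{-1}z)$. Hence
$$
\sum_{\alpha\in\mathfrak I}\sum_{\varepsilon\in E}\chi_{C_\alpha}(\varepsilon z)=1\qquad\qquad(z\in G).
$$
Thus the $C_\alpha$ are disjoint and their union is a fundamental domain. Their number is bounded as claimed, by Proposition \ref{positive} and $r^r\le\e^rr!$.

Lastly, a pulling triangulation divides a combinatorial $r$-cube into $r!$ simplices without new vertices. We distribute the faces by Colmez's device \cite[\S1.2]{Co2}. Choose $w\in V$ near $(1,0,\dots,0)$ and on no rational hyperplane. The $2r$ forms are negative at $w$, so $C_\alpha$ is the set of $z$ such that $z+sw$ is interior to $\overline C_\alpha$ for all small $s>0$. Applying the same rule to the cone over each simplex partitions $C_\alpha$ into $r!$ simplicial $k$-rational cones. \qed

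\end{document}
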